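\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\CO}{\mathcal O}
\newcommand{\CG}{\mathcal G}
\newcommand{\M}{\mathrm M}
\newcommand{\BA}{\mathbb A}
\newcommand{\BG}{\mathbb G}
\newcommand{\BP}{\mathbb P}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

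\begin{document}

\title[Regular models at wildly ramified primes]{On regular integral models for Hilbert modular varieties at wildly ramified primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the conjecture of Pappas on equivariant regular modifications for all Hilbert--Blumenthal local models of relative dimension at most four. No extension of the reflex field is made and no prime is excluded. The main case is that of a totally ramified quartic extension of a $2$-adic field. We also construct regular integral models of all Hilbert modular varieties of dimension at most five, at every prime not dividing the level. The singularities involved are quadratic suspensions of plane curves, namely of resolvents of Eisenstein polynomials. These resolvents impose conditions on every equivariant resolution: the number of blow-ups is unbounded for a fixed root datum, and for Weil restrictions of $\GL_n$ the multiplicities can be exponential in the ramification index. The conjecture for general wild Weil restrictions is not settled here.
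\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation and main results}
At parahoric level, the singularities of the canonical integral model of a Shimura variety are those of a projective scheme with a group action, the local model. A resolution of the local model can be carried over to the Shimura variety when it respects the action. Let $(G,\CG,\mu)$ be a local model triple with reflex field $E$, and let $\M^{\rm loc}_{\CG,\mu}$ be its canonical local model \cite{SW,AGLR}.

\begin{conj}[{\cite[\S 2.12]{Pa}, \cite[\S 8.4]{PRS}; see \cite{YZZ1}}]\label{conj}
There is a proper birational $\CG_{\CO_E}$-equivariant morphism $N\to\M^{\rm loc}_{\CG,\mu}$, inducing an isomorphism of generic fibers, where $N$ is regular and its special fiber is a possibly non-reduced divisor with simple normal crossings.
\end{conj}

Cases of the conjecture were obtained by Faltings \cite{Fa}, Genestier \cite{Ge}, Pappas \cite{Pa}, Pappas--Zachos \cite{PZ} and He--Luo--Shi \cite{HLS}, among others. Yang, Zachos and Zhao \cite{YZZ1} treat a large class of PEL data at maximal parahoric level, for odd $p$ and after a finite extension of $E$. In \cite{YZZ2} they remove the extension for split symplectic and even orthogonal groups.

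Weil restrictions are handled in \cite{YZZ1} through the splitting models of Pappas--Rapoport \cite{PR}, which are defined over a Galois closure. For a wildly ramified extension, this does not give a regular model over $\CO_E$. We study the problem over $\CO_E$ for the most classical Weil restriction.

Let $p$ be any prime. Let $F$ be a finite extension of $\BQ_p$ or $\breve\BQ_p$, with ring of integers $\CO$, uniformizer $\pi$, residue field $k$ and valuation $v$, where $v(\pi)=1$. For an \'etale $F$-algebra $K$ of degree $d$, put
\begin{equation}\label{triple}
G=\Res_{K/F}\GL_2,\qquad \CG=\Res_{\CO_K/\CO}\GL_2,\qquad \mu=(1,0)^d.
\end{equation}
Here $E=F$, and $\M=\M^{\rm loc}_{\CG,\mu}$ is the Hilbert--Blumenthal local model of Deligne--Pappas \cite{DP}. It has relative dimension $d$.

\begin{thm}\label{thmA}
If $d\le 4$, then Conjecture \ref{conj} holds for \eqref{triple}, for all $p$, $F$ and $K$. The morphism $N\to\M$ can be taken to be a sequence of blow-ups which is an isomorphism over the smooth locus of $\M\to\Spec\CO$.
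\end{thm}

The essential case is $p=2$ with $K/F$ totally ramified of degree four. The wild inertia group of the Galois closure may then be cyclic of order four, the Klein group, or dihedral of order eight. If only regularity is required, we can go further.

\begin{thm}\label{thmB}
For any $d$, there is a $\CG$-stable open subscheme $\M^{\le2}\subset\M$, containing the generic fiber and with complement of codimension at least $7$, which has a projective $\CG$-equivariant resolution of singularities. The resolution is an isomorphism over the regular locus. If $d\le5$, then $\M^{\le2}=\M$.
\end{thm}

\begin{corollary}\label{cor}
Let $\mathscr H$ be the Deligne--Pappas model over $\BZ[1/m]$ of a Hilbert modular variety of dimension $d\le5$ with full level $m\ge3$. There is a projective birational morphism $\mathscr H^{\rm reg}\to\mathscr H$, which is an isomorphism over the smooth locus, such that $\mathscr H^{\rm reg}$ is regular. If $d\le4$, one can arrange that all closed fibers of $\mathscr H^{\rm reg}$ have simple normal crossings.
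\end{corollary}

The resolutions in \cite{YZZ2} blow up each Schubert variety once and have multiplicities at most two. Neither feature survives wild ramification.

\begin{thm}\label{thmC}
\begin{enumerate}
\item Let $K/F$ be totally ramified of degree $e$, with Galois closure $L$. Take $\CG=\Res_{\CO_K/\CO}\GL_n$ with $n\ge e$, and $\mu=(1,0,\dots,0)^e$. For every $N$ as in Conjecture \ref{conj}, the special fiber of $N$ has a component of multiplicity $e(L/F)$. If $F=\breve\BQ_p$ and $e$ is a power of $p$, this number equals $p^{(e-1)/(p-1)}$ for suitable $K$.
\item Let $p=2$, $\sqrt{-1}\in F$ and $K=F(\pi^{1/4})$, and consider \eqref{triple}. Suppose that a regular scheme is obtained from $\M$ by $r$ successive blow-ups along $\CG$-stable closed subschemes of the special fibers. Then $r>v(2)/2$.
\end{enumerate}
\end{thm}

In (2) the special fiber of $\M$ contains only three Schubert varieties, while $v(2)$ is unbounded as $F$ varies.

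\begin{remark}
These results fall short of Conjecture \ref{conj} for wild Weil restrictions, even for the triples \eqref{triple}. We do not obtain normal crossings for all $K$ of degree five, nor regularity for all $K$ of degree six. Outside $\M^{\le2}$ the singularities are no longer hypersurface singularities, and our method does not apply.

The theorem of Cossart--Piltant \cite{CP} concerns schemes of dimension three, that is, $d\le2$. Resolution over perfect fields of positive characteristic has recently been announced; see \cite{JS}. We use neither result.
\end{remark}

\subsection{Strategy of the proof}
Suppose that $\CO_K=\CO[u]/(Q)$ with $Q$ Eisenstein. The fixed points of the diagonal torus in $\M$ correspond to monic divisors of $Q$. The scheme of quadratic divisors is a plane curve, in the sense that it is a divisor $V(f)$ on a regular arithmetic surface. Its singularity depends on the distances between the roots of $Q$.

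Using the charts of \cite{DP}, we show that the first singularities of $\M$ have the form
\[
(\text{non-degenerate quadratic form in four variables})+f=0 .
\]
It is a classical principle that such a suspension behaves like the curve $f=0$. We resolve it by adapting Horikawa's canonical resolution of double covers \cite{Ho}, \cite[\S III.7]{BHPV}.

Two features of our situation need care. The ambient regular ring is ramified and need not retract onto the surface, and the residue characteristic may be two. We deal with both by means of the grading defined by the torus. All centers are described intrinsically, which gives equivariance and descent to $\CO$.

For Theorem \ref{thmA}, one preliminary blow-up separates the suspension points from the strict transform of the special fiber. Theorem \ref{thmC} follows from the regularity of the fixed locus of a torus on a regular scheme.

\subsection{Organization}
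In \S\ref{sec:lm} we recall the local models and their affine charts. In \S\ref{sec:susp} we resolve suspensions of plane curves. Theorems \ref{thmB} and \ref{thmA} are proved in \S\ref{sec:res}, and Theorem \ref{thmC} in \S\ref{sec:bounds}. Corollary \ref{cor} is deduced in \S\ref{sec:app}.

\section{Hilbert--Blumenthal local models}\label{sec:lm}

The results of this section are essentially in \cite[\S 4]{DP}; see also \cite{Vo}. We include proofs because we need the charts over a more general base.

Let $R_0$ be an $\CO$-algebra and let $Q\in R_0[u]$ be monic of degree $e$. Let $\M(Q)$ be the functor sending an $R_0$-algebra $R$ to the set of $R[u]$-submodules $\Lambda\subset R[u]^2$ such that $R[u]^2/\Lambda$ is locally free of rank $e$ over $R$, and $u$ acts on it with characteristic polynomial $Q$. By the Cayley--Hamilton theorem, $\M(Q)$ is a closed subscheme of a Grassmannian of $(R_0[u]/Q)^2$.

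For $0\le 2j\le e$, define an affine $R_0$-scheme
\[
W_j(Q)=\{(A,B,C)\mid A\text{ monic of degree }j,\ \deg B,\deg C<j,\ Q+BC\equiv0\bmod A\}.
\]
In particular $W_0(Q)=\Spec R_0$ and $W_1(Q)=\Spec R_0[b,c,z]/(bc+Q(z))$.

\begin{lemma}\label{lem:chart}
Let $y$ be a $k$-point of $\M(Q)$, viewed as an $\CO$-scheme. Write $k[u]^2/\Lambda\simeq k[u]/(\bar A)\oplus k[u]/(\bar D)$ with $\bar A\mid\bar D$ monic, and put $j=j(y)=\deg\bar A$. Then $y$ has an open neighborhood isomorphic to $\BA^{e-2j}\times W_j(Q)$, in which $y=(0;\bar A,0,0)$.
\end{lemma}

\begin{proof}
The group $\GL_2(k[u])$ is generated by elementary and constant matrices, so its elements lift to $\GL_2(\CO[u])$. We may thus assume that $\Lambda=\langle\bar Ae_1,\bar De_2\rangle$ at $y$.

Consider the open subscheme where the $u^ae_1$ with $a<j$ and the $u^be_2$ with $b<e-j$ form a basis of the quotient. A point of it amounts to an arbitrary choice of the coordinates of $u^je_1$ and $u^{e-j}e_2$ in this basis. Hence
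\[
\Lambda=\langle Ae_1+C'e_2,\ Be_1+D'e_2\rangle ,
\]
with $A,D'$ monic of degrees $j,e-j$, and with $\deg B<j$, $\deg C'<e-j$. The characteristic polynomial is $AD'-BC'$, since both are monic generators of the Fitting ideal of the quotient.

Write $C'=C+HA$ with $\deg C<j$ and $\deg H<e-2j$, and put $D=D'-HB$. The equation becomes $AD-BC=Q$, and $H$ is free.
\end{proof}

If $e=2j$, the chart is the scheme of $2\times2$ matrices $u^j+A_{j-1}u^{j-1}+\dots+A_0$ with determinant $Q$.

Return to \eqref{triple}. Over $\breve\CO$, the algebra $\CO_K$ becomes $\prod_i\breve\CO[u]/(Q_i)$, where $Q_i$ is Eisenstein of degree $e_i$ and $\sum e_i=d$.

\begin{prop}\label{prop:lm}
We have $\M\otimes\breve\CO=\prod_i\M(Q_i)$. In the special fiber, the locus where the factors have invariants $(j_i)$ has dimension $d-2\sum j_i$.
\end{prop}

\begin{proof}
In the chart of Lemma \ref{lem:chart}, the invariant of a point is $\deg\gcd(A,B,C,D)\le j$. In the special fiber of $\M(Q_i)$, equality holds exactly when $A=u^j$ and $B=C=0$. This gives the dimension formula.

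The chart is cut out by $j$ equations in $\BA^{e_i+j}$. So $\prod\M(Q_i)$ is a flat local complete intersection. Its special fiber is generically smooth, hence reduced, and its generic fiber is smooth. Therefore it is normal.

Consequently the closure of $\Res_{K/F}\BP^1$ in the Grassmannian of $\CO_K^2$ is normal, with base change $\prod\M(Q_i)$. Since $\CG\to\GL(\CO_K^2)$ is a closed immersion, this closure is the canonical local model; see \cite[\S 21.4]{SW} and \cite[Theorem 1.2]{AGLR}.
\end{proof}

For a geometric point $y$ of the special fiber, put $j(y)=\sum j_i$. This function is upper semicontinuous, and is invariant under $\CG$ and under the Galois group.

\begin{defn}\label{def:open}
Let $\M^{\le2}\subset\M$ be the complement of the locus $j\ge3$ in the special fiber.
\end{defn}

The removed locus has codimension at least $7$ in $\M$, and is empty if $d\le5$.

\section{Resolution of suspensions of plane curves}\label{sec:susp}

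In this section $k$ is algebraically closed. Schemes are of finite type over $\CO$, and a \emph{point} means a closed point of the special fiber. We write $\Sing$ for the non-regular locus, with its reduced structure.

\subsection{Graded charts}
\begin{defn}
A \emph{graded chart} is the localization $(P,\fn)$ of a finitely generated $\BZ$-graded $\CO$-algebra, with $\CO$ in degree zero, at a homogeneous maximal ideal containing $\pi$. We require $P$ to be regular, and fix a homogeneous regular system of parameters
\[
x_1,\dots,x_n,\ z_1,\dots,z_r,\qquad \deg x_a\ne0,\quad \deg z_l=0 .
\]
Put $J=(x_1,\dots,x_n)$ and $R=P/J$. Let $P^0\subset P$ be the subring of fractions whose numerator and denominator have degree zero.
\end{defn}

\begin{lemma}\label{lem:lift}
The map $P^0\to R$ is surjective, and its kernel is contained in $J^2$.
\end{lemma}

\begin{proof}
For every $N$, the graded $\CO$-algebra $P/\fn^N$ is generated by the parameters. So a homogeneous element of non-zero degree lies in $J+\fn^N$ for all $N$, hence in $J$. This proves surjectivity.

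Let $g\in J$ have degree zero. Modulo $\fn^N$ we can write $g=\sum g_ax_a$ with $g_a$ homogeneous of degree $-\deg x_a$. Thus $g\in J^2+\fn^N$ for all $N$, and $g\in J^2$.
\end{proof}

\begin{defn}
Let $n\ge2$, and let $h\in P^0\cap\fn$ have image $f\in R$. We call $h$ a \emph{suspension of $f$} if the initial form of $h$ in $P/(z_1,\dots,z_r)$ is a quadratic form $q(x)$ whose associated bilinear form is non-degenerate.
\end{defn}

\subsection{The blow-up of a suspension}
\begin{lemma}\label{lem:blow}
Let $h$ be a suspension of $f$. Suppose that $f\in(z_1,\dots,z_s)^2$ for some $0\le s\le r$, and blow up $\fa=(x_1,\dots,x_n,z_1,\dots,z_s)$. Let $t$ be a local equation of the exceptional divisor. Then the strict transform of $V(h)$ is defined by $h'=h/t^2$. At a closed point $y'\in V(h')$ above $\fn$, one of the following holds.
\begin{enumerate}
\item The elements $h'$ and $t$, together with the equations of those strict transforms of the $V(z_l)$ which contain $y'$, are part of a regular system of parameters.
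\item One can take $t=z_l$ for some $l\le s$, and the local ring at $y'$ is a graded chart with $x'_a=x_a/t$. Its parameters of degree zero include $t$ and the equations just mentioned. Its ring $R'$ is a local ring of the blow-up of $R$ along $(z_1,\dots,z_s)$, and $h'$ is a suspension of $f/t^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:lift}, we can write
\[
h=\rho+\sum_{l,l'\le s}g_{ll'}z_lz_{l'},\qquad g_{ll'}\in P^0,\quad \rho\in J^2 .
\]
The quadratic form defined by $\rho$ over $k$ is $q$. Hence $h\in\fa^2\setminus\fa^3$, which proves the first assertion.

The fiber above $\fn$ is $\BP^{n+s-1}_k$, and it is cut out by $t,z_{s+1},\dots,z_r$. On this fiber, $h'$ defines a quadric
\[
q(x)+f_2(z_1,\dots,z_s)=0 .
\]
Suppose that the homogeneous coordinates $x$ of $y'$ are not all zero. Then some $\partial q/\partial x_a$ is non-zero at $y'$. So the quadric is smooth there, and transverse to every intersection of the hyperplanes $z_l=0$. This gives (1).

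Otherwise we may take $t=z_1$. Lift the value of $z_l/z_1$ at $y'$ to $\lambda_l\in\CO$, choosing $\lambda_l=0$ if the value is zero. The affine blow-up algebra is graded, and its local ring at $y'$ has the parameters
\[
x_a/z_1;\qquad z_1,\qquad z_l/z_1-\lambda_l\quad(2\le l\le s),\qquad z_l\quad(l>s).
\]
The quotient by those of degree zero is a localization of $k[x']$, in which $h'=q(x')$. This gives (2).
\end{proof}

\begin{lemma}\label{lem:sing}
Let $h$ be a suspension of $f$. Then $\Sing V(h)$ is the locus in $V(J)=\Spec R$ where $f$ has order at least two.
\end{lemma}

\begin{proof}
Let $\mathfrak p\supset J$ be a prime. If $h$ has order at least two at $\mathfrak p$, then so does $f$. The converse follows by lifting an expression for $f$ to $P^0$ and applying Lemma \ref{lem:lift}.

Suppose that the closed set $\Sing V(h)$ is not contained in $V(J)$. It then contains an integral curve not contained in $V(J)$. Let $w$ be a discrete valuation of the function field of this curve, centered at $\fn$. We have $0<w(J)<\infty$.

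Since $\fn$ is singular, Lemma \ref{lem:blow} applies with $s=r$. The center of $w$ on the blow-up is again singular, so case (2) holds there. Thus $0<w(J')=w(J)-w(t)<w(J)$. This cannot be repeated indefinitely.
\end{proof}

\subsection{Resolution with boundary}
A \emph{boundary} on $Y$ is a finite sequence $D=(D_i)$ of effective Cartier divisors supported in the special fiber. We say that $(Y,D)$ is \emph{snc} at $y$ if $\CO_{Y,y}$ is regular and the equations of the $D_i$ containing $y$ are part of a regular system of parameters.

Two pointed schemes with boundary are \emph{smoothly equivalent} if both receive smooth morphisms from a third one, compatibly with the points and the boundaries.

\begin{defn}\label{def:types}
The following types of points are defined up to smooth equivalence. In both, $h$ is a suspension of $f$ in a graded chart $P$.
\begin{enumerate}
\item[(A)] The local ring is $P/(h)$, with $n=4$ and $r=2$. The boundary divisors through the point are defined by distinct elements of $\{z_1,z_2\}$. Moreover $f\ne0$, and every multiple factor of $f$ is one of these boundary equations.
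\item[(B)] The local ring is $P$. One boundary divisor is $V(h)$, where $f=0$ or $f$ is a unit times $z_1^a$ with $a\ge1$. The other boundary divisors through the point are defined by distinct elements of $\{z_1,\dots,z_r\}$.
\end{enumerate}
\end{defn}

\begin{remark}\label{rem:auto}
Suppose that the generic fiber of $V(h)$ is regular, and that $\pi$ is a unit times a monomial in the boundary equations in $P$. Then the conditions on $f$ in (A) follow from Lemma \ref{lem:sing}.
\end{remark}

\begin{prop}\label{prop:main}
Let $Y$ have smooth generic fiber, and suppose that every point of $(Y,D)$ is snc, of type {\rm(A)} or of type {\rm(B)}. There are sequences of blow-ups $Y''\to Y'\to Y$, with regular centers in the special fibers, such that:
\begin{enumerate}
\item $Y'$ is regular, and $Y'\to Y$ is an isomorphism over the regular locus;
\item $Y''$ has an snc boundary whose support contains the preimage of $\bigcup D_i$, and $Y''\to Y$ is an isomorphism over the snc locus;
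\item both sequences are equivariant for every smooth group scheme acting on $Y$ and preserving each $D_i$.
\end{enumerate}
If $(Y,D)$ arises by the base change $\CO_{F_0}\to\breve\CO_{F_0}=\CO$, then so do both sequences.
\end{prop}

\begin{proof}
\emph{Step 1: regularity.} By Lemma \ref{lem:sing}, the components of $\Sing Y$ have codimension four or five. Those of codimension four are locally $V(x,z_l)$, where $z_l$ is a boundary equation and $z_l^2\mid f$. We use two operations.
\begin{enumerate}
\item[(a)] If there are components of codimension four, take the least $i$ such that $D_i$ contains one. Blow up the union of those contained in $D_i$.
\item[(b)] If there are none, blow up $\Sing Y$.
\end{enumerate}
In both cases, replace each $D_i$ by its pullback minus the exceptional divisors of those components of the center which it contains. Then append the exceptional divisor to the boundary.

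Locally, (a) and (b) are the blow-ups of Lemma \ref{lem:blow} with $s=1$ and $s=2$. In (a), the ring $R$ is unchanged and $f$ becomes $f/z_l^2$, where $z_l$ now defines the exceptional divisor. In (b), $f$ is reduced, so $t$ is the only possible multiple factor of $f/t^2$. Thus all points above the center are snc or of type (A).

In (a) there is at most one singular point above each point of the center, and a multiplicity of $f$ drops by two. So the finitely many components of codimension four disappear after finitely many operations (a).

Suppose that (b) occurs infinitely often. The images of its centers in $Y$ form a decreasing sequence of non-empty closed sets, so they have a common point. Each center has finitely many points above that point. By K\"onig's lemma, we obtain an infinite chain $R_0\subset R_1\subset\cdots$ of quadratic transforms of two-dimensional excellent regular local rings. Each $R_i$ contains a reduced element $f_i$ of order at least two which divides $f_0$.

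By embedded resolution of curves \cite[Theorem 9.2.26]{Liu}, $f_0$ is a unit times a monomial in regular parameters of $R_i$ for large $i$. Then $f_i$ is the product of the two parameters, up to a unit. So $f_i/t^2$ has order at most one everywhere on the blow-up, a contradiction. The process therefore ends with a regular scheme $Y'$.

\smallskip
\emph{Step 2: every point of $Y'$ is snc or of type {\rm(B)}.} At a point of type (A), write
\[
h=g_1z_1+g_2z_2+\rho,\qquad g_1,g_2\in P^0,\quad\rho\in J^2 .
\]
By regularity, $g_1$ or $g_2$ is a unit. If the point is not snc, we may number the parameters so that $g_2$ is a unit and $z_2$ is a boundary equation.

Then $P/(h)$ is a graded chart with parameters $x,z_1$, and in this ring $z_2\equiv-\rho/g_2$ modulo $z_1$. Hence $z_2$ is a suspension of its image in the discrete valuation ring $R/(f)$. That image is zero or a unit times a power of $z_1$, so the point has type (B).

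From now on, we replace the boundary divisors by their strict transforms and append each exceptional divisor.

\smallskip
\emph{Step 3: regularity of the boundary divisors.} Blow up $\bigcup_i\Sing D_i$. At a point of type (B), Lemma \ref{lem:sing} shows that this center is $V(x)$ if $f=0$, is $V(x,z_1)$ if $a\ge2$, and is empty if $a=1$.

Apply Lemma \ref{lem:blow} with $s=0$ or $s=1$. If $f=0$ or $a=2$, all points above are snc. If $a\ge3$, all are snc except for one point of type (B), with exponent $a-2$. After finitely many repetitions, all the $D_i$ are regular.

\smallskip
\emph{Step 4: the remaining tangencies.} At a point which is still not snc, the boundary consists of $V(z_1)$, of $V(h)$ with
\[
h=\rho+\varepsilon z_1,\qquad \rho\in J^2,\quad\varepsilon\in P^\times,
\]
and of some $V(z_l)$ with $l\ge2$. Blow up $\bigcup_{i<i'}\Sing(D_i\cap D_{i'})$. Locally this is $V(x,z_1)$, by Lemma \ref{lem:sing} applied in $P/(z_1)$.

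Where $z_1$ generates the exceptional ideal, the strict transform of $V(h)$ misses the exceptional divisor, and the boundary is snc. Elsewhere we can take $t=x_a$. With $z'=z_1/t$ and $\rho'=\rho/t^2$, the boundary equations other than the $z_l$ are
\[
t,\qquad z',\qquad t\rho'+\varepsilon z' .
\]
Next blow up the union of the codimension two components of the triple intersections of boundary divisors. Locally this is $V(t,z')$.

Where $t/z'$ is regular and vanishes, the third strict transform is absent and the boundary is snc. At the other points above the center, put $z''=z'/t$. The three equations become
\[
t,\qquad z'',\qquad \rho'+\varepsilon z'' .
\]
Modulo $t,z_2,\dots,z_r$, the chart is an affine space over $k$ with coordinates $z''$ and $x_b/x_a$ for $b\ne a$. There $\rho'=q(x/x_a)$ defines a smooth quadric and $\varepsilon$ is a non-zero constant. So the boundary is snc, which proves (2).

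\smallskip
\emph{Step 5: equivariance and descent.} Every center is a reduced subscheme obtained from the scheme and its boundary by taking singular loci, intersections, and unions of components of given codimension. These operations, and our rules for the new boundary, commute with smooth surjective pullback and with $\CO_{F_0}\to\breve\CO_{F_0}$. This gives the last assertion. Applying the same observation to the action and projection morphisms gives (3).
\end{proof}

\section{Regular resolution for Hilbert--Blumenthal local models}\label{sec:res}

By Proposition \ref{prop:main}, the local structure may be checked over $\breve\CO$. We assume in this section that $k$ is algebraically closed, so that $\M=\prod\M(Q_i)$. Write
\[
Q_i=u^{e_i}+\pi\epsilon_i(u),\qquad\deg\epsilon_i<e_i,\quad\epsilon_i(0)\in\CO^\times .
\]

\subsection{The singularities of $\M^{\le2}$}
\begin{prop}\label{prop:typeA}
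The scheme $\M$ is regular at points with $j(y)\le1$. For the empty boundary, points with $j(y)=2$ are of type {\rm(A)}.
\end{prop}

\begin{proof}
By Lemma \ref{lem:chart}, it suffices to study $\prod W_{j_i}(Q_i)$ at the origin. Give degree $1$ to the coefficients of $B$, degree $-1$ to those of $C$, and degree $0$ to those of $A$. The scheme $W_1(Q_i)$ is regular there because $Q_i(0)$ is a uniformizer. There are two cases with $j(y)=2$.

First suppose that $j_1=j_2=1$. The equations are
\[
h_0=b_1c_1+Q_1(z_1),\qquad h=b_2c_2+Q_2(z_2).
\]
The local ring of $V(h_0)$ is a graded chart with parameters $b_1,c_1,b_2,c_2;z_1,z_2$. Modulo $z_1,z_2$, we have in this ring
\[
h=b_2c_2-\frac{Q_2(0)}{Q_1(0)}\,b_1c_1 .
\]
Thus $h$ is a suspension. The ring $R/(f)$ is $\CO[z_1,z_2]/(Q_1(z_1),Q_2(z_2))$, which is reduced of dimension one.

Now suppose that $j_1=2$. Put $Q=Q_1$, which has degree at least four. Write
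\[
A=u^2+z_1u+z_2,\qquad B=b_0+b_1u,\qquad C=c_0+c_1u,
\]
and let $r_0+r_1u$ be the remainder of $Q$ modulo $A$. The equations are
\[
h_0=r_0+b_0c_0-z_2b_1c_1,\qquad h=r_1+b_0c_1+b_1c_0-z_1b_1c_1 .
\]
At $z_1=z_2=0$ we have $r_0=Q(0)$ and $r_1=Q'(0)$. So the local ring of $V(h_0)$ is a graded chart with parameters $b_0,b_1,c_0,c_1;z_1,z_2$. Modulo $z_1,z_2$,
\[
h=b_0c_1+b_1c_0-\frac{Q'(0)}{Q(0)}\,b_0c_0 ,
\]
and this form is non-degenerate in every characteristic.

Finally, $R/(f)$ is the local ring of $\Spec\CO[z_1,z_2]/(r_0,r_1)$, the scheme of monic quadratic divisors of $Q$. This scheme is finite over $\CO$ and is cut out by two equations in $\BA^2_\CO$, so it is flat. Its generic fiber is \'etale, so it is reduced.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Take $\M^{\le2}$ as in Definition \ref{def:open}, with the empty boundary, and apply Propositions \ref{prop:typeA} and \ref{prop:main}.
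\end{proof}

\subsection{Reduction to a local statement}
Theorem \ref{thmA} will follow from the next result.

\begin{prop}\label{prop:local}
Assume $d\le4$. There is a blow-up $Y\to\M$ along an ideal supported in the locus $j=2$, and a boundary $D$ supported on the whole special fiber of $Y$, such that every point of $(Y,D)$ is snc, of type {\rm(A)} or of type {\rm(B)}. The ideal and the divisors $D_i$ are $\CG$-stable and are defined over the original base ring.
\end{prop}

We first study an auxiliary family. Let $Q=u^e+\pi\epsilon(u)$ be Eisenstein with $e\ge2$, and put
\[
S_e=\Spec\CO[s,\delta]/(\pi-s^e\delta),\qquad \widetilde Q=u^e+\delta\,\epsilon(su).
\]
We give the $S_e$-scheme $\M(\widetilde Q)$ the boundary $(V(s),V(\delta))$.

\begin{lemma}\label{lem:aux}
Every point of $\M(\widetilde Q)$ with $j\le1$ is snc or of type {\rm(B)}. The same holds for $\M(Q)$, with its special fiber as boundary.
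\end{lemma}

\begin{proof}
If $j=0$, the scheme is smooth over $S_e$, which is snc. If $j=1$, we must consider
\[
bc+z^e+\delta\,\epsilon(sz)=0,\qquad\pi=s^e\delta
\]
at a point with $b=c=0$. Either $\delta=z=0$ at this point, or $\delta\ne0$ and $s=0$. In both cases $\epsilon(sz)$ is a unit, and
\[
\delta=-(bc+z^e)/\epsilon(sz).
\]
So the local ring is regular, with parameters $b,c,z-z_0,s-s_0$. Here $z_0,s_0\in\CO$ lift the values of $z,s$, and the value zero is lifted to zero.

If $\delta\ne0$, the only boundary equation is $s$, and the point is snc. If $\delta=0$, give $b,c$ the degrees $1,-1$. Then $\delta$ is a suspension of a unit times $z^e$, and the point has type (B).

For the last assertion, note that $s^e\widetilde Q(u/s)=Q(u)$. Hence the open subscheme $s\ne0$ of $\M(\widetilde Q)$ is $\BG_m\times\M(Q)$.
\end{proof}

It follows that, with the special fiber as boundary, all points of $\M$ with $j\le1$ are snc or of type (B). This proves Proposition \ref{prop:local}, with $Y=\M$, unless $(e_i)=(2,2)$ or $(e_i)=(4)$.

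In each of these two cases there is a unique point $\ast$ with $j=2$. Its ideal sheaf $\fm$ is $\CG$-stable and is defined over the original base ring.

\subsection{Two quadratic factors}
Let $(e_i)=(2,2)$, and write $\epsilon_i=\alpha_iu+\beta_i$. The chart at $\ast$ consists of pairs of $2\times2$ matrices with $\det(u+A_i)=Q_i$, and $\fm$ is generated by their entries.

Let $Y$ be the blow-up along $\fm$. Put $A_i=sX_i$, where $(X_1,X_2)\ne0$ and the variables are taken up to the evident action of $\BG_m$. Consider the equations
\begin{equation}\label{eq:22}
\tr X_i=\alpha_is\delta,\qquad\det X_i=\beta_i\delta\quad(i=1,2),\qquad\pi=s^2\delta ,
\end{equation}
in which $\delta$ stands for $\beta_1^{-1}\det X_1$. They define a closed subscheme of the blow-up of $\BA^8_\CO$ with the same generic fiber as $Y$. The local descriptions below show that this subscheme is flat over $\CO$, so it equals $Y$ above the chart.

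The boundary is $(V(s),V(\delta))$. Globally these divisors are the exceptional divisor $E_1$ and $\operatorname{div}(\pi)-2E_1$. It remains to examine the points with $s=0$.

The scheme \eqref{eq:22} is open in $\M(\widetilde Q_1)\times_{S_2}\M(\widetilde Q_2)$. If some $X_i$ is not scalar, the corresponding factor is smooth over $S_2$, and Lemma \ref{lem:aux} applies to the other factor.

Suppose that both matrices are scalar. They have trace zero and are not both zero. Hence $p=2$, $\delta\ne0$, and both are invertible. Normalize $(X_1)_{11}=1$, and let $\lambda\in\CO$ lift the value of $(X_2)_{11}$.

Let $P$ be the local ring defined by the two trace equations and $\pi=s^2\delta$. Give the upper right entries $b_i$ degree $1$, the lower left entries $c_i$ degree $-1$, and the other variables degree $0$. The three equations eliminate $(X_1)_{22}$, $(X_2)_{22}$ and $\pi$. So $P$ is a graded chart with parameters
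\[
b_1,c_1,b_2,c_2;\qquad z_1=s,\quad z_2=(X_2)_{11}-\lambda .
\]
The remaining equation is $h=\beta_1\det X_2-\beta_2\det X_1$. Modulo $z_1,z_2$ it equals $\beta_2b_1c_1-\beta_1b_2c_2$. In particular $h$ is prime to $\pi$ in $P$. By Remark \ref{rem:auto}, the point has type (A).

\subsection{One quartic factor}
Let $(e_i)=(4)$. Changing the uniformizer, we may write
\[
Q=u^4+\pi(\alpha_3u^3+\alpha_2u^2+\alpha_1u+1).
\]
Let $\langle\ ,\ \rangle$ be the bilinear form associated with the determinant on $2\times2$ matrices. It is non-degenerate, and $\langle X,1\rangle=\tr X$. The chart at $\ast$ is given by $\det(u^2+A_1u+A_0)=Q$, that is,
\[
\tr A_1=\alpha_3\pi,\qquad\tr A_0+\det A_1=\alpha_2\pi,\qquad\langle A_1,A_0\rangle=\alpha_1\pi,\qquad\det A_0=\pi .
\]

Let $\mathcal Q$ be the universal quotient on $\M$, and let $I$ be the first Fitting ideal of $\mathcal Q/u\mathcal Q$. It is $\CG$-stable and is defined over the original base ring. In the chart, $I$ is generated by the entries of $A_0$, and $\fm$ by those of $A_0$ and $A_1$. Let $Y$ be the blow-up of $\M$ along $\fm\cdot(\fm^2+I)$.

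On $\BA^8_\CO$, this amounts to blowing up the zero section, and then the intersection of the exceptional divisor with the strict transform of $\{A_0=0\}$. The result is the quotient by a free action of $\BG_m^2$ of the space of tuples $(\sigma,s,X,Z)$ with
\begin{equation}\label{eq:open}
(X,sZ)\ne0,\qquad(\sigma,Z)\ne0 .
\end{equation}
Here $A_1=\sigma sX$ and $A_0=\sigma s^2Z$. The weights of $\sigma,s,X,Z$ are $(-1,1)$, $(0,-1)$, $(1,0)$, $(1,1)$.

Put $\delta=\det Z$, and consider the equations
\begin{gather}
\tr X=\alpha_3\sigma s^3\delta,\qquad
\tr Z+\sigma\det X=\alpha_2\sigma s^2\delta,\qquad
\langle X,Z\rangle=\alpha_1s\delta,\label{eq:4a}\\
\pi=\sigma^2s^4\delta.\label{eq:4b}
\end{gather}
They have the correct generic fiber, and the analysis below shows that they define a flat $\CO$-scheme. Hence they define $Y$.

The boundary is $(V(\sigma),V(s),V(\delta))$. If $E_1=V(\sigma s)$ and $E_2=V(\sigma s^2)$ denote the divisors of $\fm$ and $\fm^2+I$ on $Y$, these three divisors are
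\[
2E_1-E_2,\qquad E_2-E_1,\qquad\operatorname{div}(\pi)-2E_2 .
\]
So they are globally defined and $\CG$-stable. We distinguish four kinds of points.

\smallskip
\emph{Case 1: $\sigma\ne0$.} Normalize $\sigma=1$. The equations say that $\det(u^2+Xu+Z)=\widetilde Q$ and $\pi=s^4\delta$. They therefore define an open subscheme of $\M(\widetilde Q)$.

At our point $s\delta=0$, so $\widetilde Q=u^4+\delta$. If $j=2$, then $u^2+Xu+Z$ is scalar with square $u^4+\delta$. In any characteristic this forces $X=0$. By \eqref{eq:open}, $s$ and the scalar $Z$ are then non-zero, contradicting $s\delta=0$. Thus $j\le1$, and Lemma \ref{lem:aux} applies.

\smallskip
In the other cases $\sigma=0$. Then $Z\ne0$ and $\tr X=\tr Z=0$.

\smallskip
\emph{Case 2: $Z$ is not scalar.} The linear forms $\tr X$ and $\langle X,Z\rangle$ in $X$ are independent. The functions $\tr Z$ and $\det Z$ have independent differentials. So the scheme \eqref{eq:4a} is smooth over $\CO[\sigma,s,\delta]$ at the point. After imposing \eqref{eq:4b}, the point is snc.

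\smallskip
If $Z$ is scalar, then $p=2$ and $\delta\ne0$. Moreover $\langle X,Z\rangle=0$ at the point, so $\alpha_1s=0$ there.

\smallskip
\emph{Case 3: $Z$ is scalar and $X$ is not.} For fixed $\sigma$ and $s$, the differentials of \eqref{eq:4a} at the point are
\[
\tr dX,\qquad\tr dZ,\qquad\langle dX,Z\rangle+\langle X,dZ\rangle .
\]
They are independent, so \eqref{eq:4a} is smooth over $\CO[\sigma,s]$. Since $\delta$ is a unit, the point is snc.

\smallskip
\emph{Case 4: $X$ and $Z$ are scalar.} Normalize $Z_{11}=1$, and put $z_1=\sigma$. If $s\ne0$, normalize $s=1$ and put $z_2=X_{11}-\lambda$, where $\lambda\in\CO$ lifts the value of $X_{11}$. If $s=0$, then $X\ne0$; normalize $X_{11}=1$ and put $z_2=s$.

Let $P$ be the local ring defined by \eqref{eq:4b} and the first two equations of \eqref{eq:4a}. These eliminate $\pi$, $X_{22}$ and $Z_{22}$. Grade the matrix entries as in the previous subsection. Then $P$ is a graded chart with parameters
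\[
X_{12},X_{21},Z_{12},Z_{21};\qquad z_1,z_2 .
\]
The remaining equation is $h=\langle X,Z\rangle-\alpha_1s\delta$. Modulo $z_1,z_2$ we have $2=0$, $\alpha_1s=0$, $X_{22}=X_{11}$ and $Z_{22}=1$. Therefore
\[
h\equiv X_{12}Z_{21}+X_{21}Z_{12}.
\]
So $h$ is a suspension and is prime to $\pi$. By Remark \ref{rem:auto}, the point has type (A). This completes the proof of Proposition \ref{prop:local}.\qed

\subsection{Regular models}
\begin{proof}[Proof of Theorem \ref{thmA}]
Apply Proposition \ref{prop:main} to the pair $(Y,D)$ of Proposition \ref{prop:local}, and put $N=Y''$. The morphism $N\to\M$ is a $\CG$-equivariant sequence of blow-ups, defined over the original base ring. It is an isomorphism over the smooth locus, where the boundary is the special fiber and is already snc.

The scheme $N$ is regular, and its special fiber is supported on an snc boundary. Hence $\pi$ is locally a unit times a monomial in regular parameters. Each boundary divisor is defined over the original base ring, so the crossings are also simple over that ring.
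\end{proof}

\section{Conditions on equivariant resolutions}\label{sec:bounds}

We use the following form of the well-known smoothness of fixed loci of tori; compare \cite{Iv}.

\begin{lemma}\label{lem:fixed}
Assume that $k$ is algebraically closed. Let a split torus $T$ over $\CO$ act on a regular, proper and flat $\CO$-scheme $N$. Let $\xi$ be an isolated point of the fixed locus in the generic fiber, with residue field $F_\xi$.
\begin{enumerate}
\item The fixed locus $N^T$ is regular. In particular, the closure of $\xi$ is a connected component of $N^T$, isomorphic to $\Spec\CO_{F_\xi}$.
\item If the special fiber has simple normal crossings, then this closure meets exactly one of its components, and that component has multiplicity $e(F_\xi/F)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $y$ be a closed point of $N^T$. The action grades the rings $\CO_{N,y}/\fm_y^l$ compatibly. So $\widehat\CO_{N,y}$ has a regular system of parameters $t_i$ consisting of eigenvectors. The ideal of $N^T$ is generated by the $t_i$ of non-zero weight. This proves (1).

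For (2), let $y$ be the specialization of $\xi$. The components of the special fiber are $T$-stable. We may therefore choose the parameters so that $\pi$ is a unit times $t_1^{m_1}\cdots t_c^{m_c}$, with all $m_i>0$.

By (1), exactly one parameter has weight zero. It restricts to a uniformizer of $\CO_{F_\xi}$, and the others restrict to zero. Since $\pi\ne0$ in $\CO_{F_\xi}$, we get $c=1$ and $m_1=e(F_\xi/F)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
We may replace $F$ by $\breve F$. Let $T$ be the diagonal torus of $\GL_{n,\CO}\subset\CG$, where $n=2$ in part (2).

(1) The generic fiber is $\Res_{K/F}\BP^{n-1}$. As a Galois set, its $T$-fixed locus is the set of maps $\operatorname{Hom}_F(K,\overline F)\to\{1,\dots,n\}$. An injective map has field of definition $L$. Lemma \ref{lem:fixed}(2) gives the first assertion.

The maximal pro-$p$ quotient of the absolute Galois group of $\breve\BQ_p$ is free of infinite rank. So every finite $p$-group is the Galois group of a totally ramified extension $L/\breve\BQ_p$. If $e$ is a power of $p$, a Sylow $p$-subgroup of the symmetric group on $e$ letters is transitive and has order $p^{(e-1)/(p-1)}$. Take this group, and let $K$ be the fixed field of the stabilizer of a letter.

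(2) Put $i=\sqrt{-1}$, $\varpi=\pi^{1/4}$ and $Q=u^4-\pi$. The matrices $\diag(g,Q/g)$, for
\[
g=(u-\varpi)(u+\varpi)\qquad\text{and}\qquad g=(u-\varpi)(u-i\varpi),
\]
define two $T$-fixed points in $\M(\CO_K)$. They are congruent modulo $(1+i)\varpi$, which has valuation $\lambda=v(2)/2+1/4$. They are not Galois conjugate, since only the first is fixed by $\varpi\mapsto-\varpi$. By Lemma \ref{lem:fixed}(1), their lifts to a regular equivariant modification have different specializations.

Now suppose that two $\CO_K$-points of an $\CO$-scheme are congruent to valuation $\nu>1$, and blow up an ideal containing $\pi$. Choose local generators $a_0,\dots,a_l$ such that $a_0$ has least valuation at the first point. This valuation is at most $1$, so $a_0$ also has least valuation at the second point. The two values of each $a_b/a_0$ are then congruent to valuation $\nu-1$. Hence the lifts of the points are congruent to valuation $\nu-1$.

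If $r<\lambda$, the lifts of our two points would thus still have the same specialization after $r$ blow-ups. Therefore $r\ge\lambda>v(2)/2$.
\end{proof}

\section{Applications to Hilbert modular varieties}\label{sec:app}

Let $\mathbf K$ be a totally real field of degree $d$. Let $\mathscr H$ be the moduli scheme over $\BZ[1/m]$ of abelian schemes with real multiplication by $\CO_{\mathbf K}$, with a fixed polarization module and a full level $m$ structure, as in \cite[\S 2]{DP}. It is smooth away from the primes dividing the discriminant of $\mathbf K$.

Fix $p\nmid m$, and take $F=\BQ_p$ and $K=\mathbf K\otimes\BQ_p$ in \eqref{triple}. The local model of \cite{DP} is flat with generic fiber $\Res_{K/F}\BP^1$, so it is $\M$. The deformation theory of \cite[\S 3]{DP} gives a local model diagram
\[
\mathscr H_{\BZ_p}\xleftarrow{\ \alpha\ }\widetilde{\mathscr H}\xrightarrow{\ \beta\ }\M .
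\]
Here $\alpha$ is the $\CG$-torsor of $\CO_{\mathbf K}$-linear trivializations of the de Rham cohomology. The morphism $\beta$ records the Hodge filtration, and is smooth and $\CG$-equivariant.

\begin{proof}[Proof of Corollary \ref{cor}]
Let $p\nmid m$ divide the discriminant. Take the sequence of blow-ups of $\M$ given by Theorem \ref{thmA} if $d\le4$, and by Theorem \ref{thmB} if $d=5$. We form the associated linear modification, as in \cite[\S 2]{Pa}.

The first center is $\CG$-stable, so its pullback along $\beta$ descends along $\alpha$. Its ideal contains a power of $p$, so it comes from an ideal on $\mathscr H$. Blowing up commutes with flat base change, and hence the blow-ups of $\mathscr H$ and $\M$ are again related by a local model diagram. We continue in the same way with the later centers.

Regularity is local for the smooth topology. So is the snc condition for a boundary, and the boundary divisors descend because they are $\CG$-stable. The resulting scheme therefore has the required properties along its fiber at $p$. Doing this at the finitely many primes dividing the discriminant gives $\mathscr H^{\rm reg}$.
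\end{proof}

\end{document}
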